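\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Non-reversible diffusions in high dimension]
{The Eyring--Kramers formula for non-reversible diffusions in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
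We estimate the capacity and the mean transition time between two wells for a non-reversible diffusion whose dimension $d$ may diverge as the temperature $\e$ vanishes. The relative error is $O(\sqrt\e)$, uniformly for $d\le c/\e$, and both the error and the range are of optimal order. In the formula, determinants are replaced by free energies, and the unstable eigenvalue at the saddle point by the root of an equation of Grote--Hynes type. For potentials with four bounded derivatives, it follows that the classical Eyring--Kramers formula holds for $d=o(\e^{-1/2})$, and in general no further. Under hypotheses on the free energy and on the conditional Gibbs measures, we obtain sharp asymptotics with no restriction on $d$.
\end{abstract}

\maketitle

\section{Introduction}

This article studies how the transition time of a non-reversible diffusion depends on the dimension of the space. We first obtain a sharp estimate which is uniform as long as the dimension does not exceed a small multiple of the inverse temperature. We then deduce the range of dimensions in which the Eyring--Kramers formula is correct.

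Let $U\colon\bb R^d\to\bb R$ be a double-well potential with minima $m_1$, $m_2$. Let $\bb M$ be a matrix whose symmetric part $\bb S$ is positive definite, let $\bb K=\bb S^{1/2}$, and consider
\begin{equation}\label{sde}
dX_t\;=\;-\,\bb M\nabla U(X_t)\,dt\;+\;\sqrt{2\e}\;\bb K\,dW_t\;.
\end{equation}
Suppose that the wells communicate through one non-degenerate saddle point $\sigma$, and let $-\mu$ be the negative eigenvalue of $\nabla^2U(\sigma)\,\bb M$. Landim, Mariani and Seo \cite[Theorem 5.2]{LMS} proved that the hitting time $\tau_\e$ of a neighborhood of $m_2$ satisfies
\begin{equation}\label{EK}
\bb E_{m_1}[\tau_\e]\;=\;[1+o(1)]\,\frac{2\pi}{\mu}\,
\sqrt{\frac{|\det\nabla^2U(\sigma)|}{\det\nabla^2U(m_1)}}\;
e^{[U(\sigma)-U(m_1)]/\e}
\end{equation}
when $d$, $U$, $\bb M$ are fixed and $\e\to0$. Their error is $O(\e^{1/2}|\log\e|^{3/2})$, and they leave its sharpness open \cite[Remark 5.3]{LMS}.

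For symmetric $\bb M$, the first proofs are due to Bovier, Eckhoff, Gayrard and Klein \cite{BEGK} and, in spectral form, to Helffer, Klein and Nier \cite{HKN}. The non-reversible formula was predicted by Bouchet and Reygner \cite{BR}. After \cite{LMS}, more general drifts preserving the Gibbs measure were treated in \cite{LS,LPM}, complete expansions of the small eigenvalues in \cite{BLM}, and the underdamped Langevin process in \cite{LRS}. Nectoux \cite{N} recently covered drifts with a transverse decomposition whose invariant measure is not explicit. In all these works the dimension is fixed.

Estimates uniform in the dimension are known for particular reversible models: chains of coupled particles and stochastic partial differential equations \cite{BBM,BG,BDW}, where the eigenvalues of the Hessian diverge, and a mean-field model \cite{BM}. To our knowledge, there is none for general potentials whose Hessian has $d$ eigenvalues of order one, even when $\bb M=\bb I$.

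We assume that the second and third derivatives of $U$ are bounded in operator norm and that its critical points are uniformly non-degenerate. Three regimes appear.
\begin{itemize}
\item Formula \eqref{EK} holds if $d=o(\e^{-1/3})$, and if $d=o(\e^{-1/2})$ when the fourth derivative is also bounded.
\item If $d=o(\e^{-1})$, it holds once the determinants are replaced by free energies.
\item In the whole range $d\le c/\e$, it holds with relative error $O(\sqrt\e)$ if, in addition, $\mu$ is replaced by the root of an equation with a memory term.
\end{itemize}
Each of these ranges is optimal, and so is the error $\sqrt\e$. The equation in the last regime has the form found by Grote and Hynes \cite{GH} for generalized Langevin equations. Its kernel is a force correlation of the dynamics constrained to a hyperplane. Such constrained kernels are a common approximation in chemical physics \cite{BTSB}; here the approximation is shown to be asymptotically exact.

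As in \cite{BEGK,LMS}, we approximate the equilibrium potential near the saddle point by the Gaussian distribution function of a reaction coordinate. When $d\e$ is of order one, a linear coordinate no longer suffices. Non-linear coordinates were built by WKB methods in fixed dimension in \cite{BLM}. We build ours from the resolvent of the constrained dynamics and control it by concentration of measure. We also use a two-scale argument in the spirit of \cite{GOVW}, and a central limit theorem modeled on the second order Poincar\'e inequalities of Chatterjee \cite{Ch}. The condition $d^2\e\to0$ is the one found by Katsevich \cite{Ka} for Laplace integrals.

\section{Notation and Results}\label{s2}

Let $d\ge2$, and denote by $\|\nabla^kU\|$ the norm of $\nabla^kU$ as a $k$-linear form on Euclidean space. We fix $\Lambda\ge1$. The positive constants $c$, $C$, and those implicit in $O(\cdot)$, depend only on $\Lambda$. In particular, $d$, $U$ and $\bb M$ may vary with $\e$.

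\smallskip\noindent{\bf Potential field.}
Let $m_1\ne m_2$ be local minima of $U\in C^3(\bb R^d)$. Let $H$ be the infimum, over the paths joining them, of the maximum of $U$ along the path. Let $\mc G=\{U<H+1/\Lambda\}$, and assume the following.
\begin{itemize}
\item[(P1)] For some $R\in[1,\Lambda]$, we have $\|\nabla^2U\|\le\Lambda$ and $\|\nabla^3U\|\le\Lambda$ on the ball $B_{R+1}(0)$, and $U(x)\ge H+\|x\|/\Lambda$ outside $B_R(0)$.
\item[(P2)] The only local minima in $\mc G$ are $m_1$, $m_2$, and $U$ has no critical value in $(H,H+1/\Lambda)$.
\item[(P3)] If $x\in\mc G$ and $\|\nabla U(x)\|\le1/\Lambda$, then $\|\nabla^2U(x)^{-1}\|\le\Lambda$.
\end{itemize}
Condition (P3) is the quantitative Morse condition of \cite{MBM}. Every Morse function which fulfills the hypotheses of \cite[Section 5]{LMS} satisfies (P1)--(P3) for $\Lambda$ large.

\smallskip\noindent{\bf Diffusion model.}
We assume that
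\begin{equation}\label{M}
\|\bb M\|\le\Lambda\;,\qquad \xi\cdot\bb M\xi\ge\|\xi\|^2/\Lambda\quad\text{for all }\xi\in\bb R^d\;.
\end{equation}
The process \eqref{sde} has generator $\mc Lf=-\bb M\nabla U\cdot\nabla f+\e\tr(\bb S\nabla^2f)$ and invariant probability measure $\mu_\e=Z_\e^{-1}e^{-U/\e}dx$. We write $H_{\mc A}$ for the hitting time of a set $\mc A$.

\smallskip\noindent{\bf Structure of valleys.}
Each component of a sublevel set contains a local minimum. Hence $\{U<H\}$ has exactly two components $\mc W_1\ni m_1$ and $\mc W_2\ni m_2$, and $\{U\le H\}=\overline{\mc W}_1\cup\overline{\mc W}_2$. The set $\mf S=\overline{\mc W}_1\cap\overline{\mc W}_2$ is not empty and, by the Morse lemma, consists of critical points of index one. Let $\mc V_1$, $\mc V_2$ be smooth domains with
\[
B_{1/\Lambda}(m_i)\;\subset\;\mc V_i\;\subset\;\mc W_i\cap\{U<H-1/\Lambda\}\;.
\]
Their equilibrium potential is $h(x)=\bb P_x[H_{\mc V_1}<H_{\mc V_2}]$, and their capacity is $\capa(\mc V_1,\mc V_2)=\e\int\nabla h\cdot\bb S\nabla h\,d\mu_\e$.

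\smallskip\noindent{\bf The flux across a hyperplane.}
Given a potential $U$ and a vector $n\neq0$, let $m=n\cdot\bb Mn$ and $\mathbf e=\bb Mn/m$. Let $\Pi$ be the projection on $n^\perp$ along $\mathbf e$. The free energy $F$ is defined by requiring $e^{-F(t)/\e}dt$ to be the image of $e^{-U/\e}dx$ under $x\mapsto n\cdot x$. Let $\nu_t$ be the probability measure on $\{n\cdot x=t\}$ with density proportional to $e^{-U/\e}$.

Suppose that $F'(t_*)=0$ and $\varkappa:=-F''(t_*)>0$. The constrained process
\[
dY_s\;=\;\Pi\,\big[-\bb M\nabla U(Y_s)\,ds+\sqrt{2\e}\;\bb K\,dW_s\big]\;,\qquad Y_0\sim\nu_{t_*}\;,
\]
is stationary. Define the kernel
\[
\zeta(s)\;=\;\frac1\e\;\bb E\big[\,(\mathbf e\cdot\nabla U)(Y_0)\;(n\cdot\bb M\nabla U)(Y_s)\,\big]\;.
\]
In the situations considered below, Lemma \ref{root} shows that the equation
\begin{equation}\label{GH}
z\,\Big(1+\int_0^\infty e^{-zs}\,\zeta(s)\,ds\Big)\;=\;m\,\varkappa
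\end{equation}
has exactly one positive root $z$. We call flux the number
\begin{equation}\label{flux}
\mc J\;=\;z\,\sqrt{\frac{\e}{2\pi\varkappa}}\;e^{-F(t_*)/\e}\;.
\end{equation}

To apply this definition at a saddle point, we localize $U$. Fix a smooth $\chi\colon\bb R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and a small radius $r=r(\Lambda)$. For a critical point $\sigma\in\mc G$, let $Q_\sigma$ be the Taylor polynomial of order two of $U$ at $\sigma$, let $\bb L^\sigma=\nabla^2U(\sigma)$, and set
\[
U_\sigma\;=\;Q_\sigma+\chi(\|x-\sigma\|/r)\,(U-Q_\sigma)\;.
\]
Then $U_\sigma=U$ on $B_r(\sigma)$, and on all of $\bb R^d$
\begin{equation}\label{loc}
\|\nabla^2U_\sigma-\bb L^\sigma\|\le Cr\;,\qquad\|\nabla^3U_\sigma\|\le C\;.
\end{equation}
Here and below, a constant multiplying a power of $r$ does not depend on $r$.

For $\sigma\in\mf S$, the matrix $\bb L^\sigma\bb M$ has a unique negative eigenvalue $-\mu^\sigma$ \cite[Section 5]{LMS}. Let $v$ be an eigenvector with $v\cdot\bb Mv=\mu^\sigma$. The free energy $F_\sigma$ of $U_\sigma$ for $n=v$ is strongly concave. We denote by $t_\sigma$ its maximum point and by $\mc J_\sigma$ the corresponding flux.

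\smallskip\noindent{\bf Metastability results.}
In the next three theorems we assume (P1)--(P3) and \eqref{M}.

\begin{theorem}\label{t1}
There exists $c_0=c_0(\Lambda)>0$ such that, whenever $d\e\le c_0$,
\[
\capa(\mc V_1,\mc V_2)\;=\;\big[1+O(\sqrt\e)\big]\;\frac1{Z_\e}\sum_{\sigma\in\mf S}\mc J_\sigma\;.
\]
\end{theorem}

\begin{theorem}\label{t2}
If $d\e\le c_0$ and $\|x-m_1\|\le c$, then
\[
\bb E_x[H_{\mc V_2}]\;=\;\big[1+O(\sqrt\e)\big]\;\Big(\sum_{\sigma\in\mf S}\mc J_\sigma\Big)^{-1}\int_{\mc W_1}e^{-U(y)/\e}\,dy\;.
\]
\end{theorem}

These formulae simplify in lower dimension. Let $\omega(\sigma)=\mu^\sigma/\sqrt{|\det\bb L^\sigma|}$.

\begin{theorem}\label{t3}
Assume that $d\e\le c_0$.

\noindent{\rm(a)} Theorems \ref{t1} and \ref{t2} hold, with relative error $O(\sqrt{d\e})$, if $\mc J_\sigma$ is replaced by $\mu^\sigma\sqrt{\e/2\pi}\;e^{-\max F_\sigma/\e}$.

\noindent{\rm(b)} With $\eta=\sqrt{d^3\e}$,
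\begin{align*}
\capa(\mc V_1,\mc V_2)\;&=\;e^{O(\eta)}\,\frac{e^{-H/\e}}{Z_\e}\,\frac{(2\pi\e)^{d/2}}{2\pi}\sum_{\sigma\in\mf S}\omega(\sigma)\;,\\
\bb E_{m_1}[H_{\mc V_2}]\;&=\;e^{O(\eta)}\,\frac{2\pi\,e^{[H-U(m_1)]/\e}}{\sqrt{\det\bb L^{m_1}}}\,\Big(\sum_{\sigma\in\mf S}\omega(\sigma)\Big)^{-1}\;.
\end{align*}
If, moreover, $U$ is $C^4$ with $\|\nabla^4U\|\le\Lambda$ on $B_{R+1}(0)$, one can take $\eta=\sqrt{d\e}+d^2\e$.
\end{theorem}

\begin{proposition}\label{sharp}
If $\Lambda$ exceeds an absolute constant, each of the following occurs for some admissible $U$ and $\bb M$.

\noindent{\rm(i)} The factors $e^{O(\eta)}$ in Theorem \ref{t3}{\rm(b)} do not tend to $1$ when $d^3\e\to\alpha\in(0,\infty)$. With the bound on $\nabla^4U$, they do not tend to $1$ when $d^2\e\to\alpha\in(0,\infty)$.

\noindent{\rm(ii)} The relative error in Theorem \ref{t3}{\rm(a)} does not vanish when $d\e$ tends to a small $\alpha>0$.

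\noindent{\rm(iii)} The relative error in Theorem \ref{t1} is of exact order $\sqrt\e$.

\noindent{\rm(iv)} The conclusion of Theorem \ref{t1} fails when $d\e$ tends to a large constant.
\end{proposition}

For large $d\e$, the Gibbs measure need not concentrate near the critical points of $U$, and the hypotheses have to be placed on the free energy. The flux \eqref{flux} then gives the answer in every dimension. We say that a probability measure $\nu$ satisfies ${\rm LS}(K)$ if ${\rm Ent}_\nu(g^2)\le2K\int\|\nabla g\|^2d\nu$ for all $g$, and ${\rm P}(K)$ if $\Var_\nu g\le K\int\|\nabla g\|^2d\nu$ for all $g$.

\begin{theorem}\label{t4}
Assume \eqref{M}, that $Z_\e<\infty$, and that $\|\nabla^2U\|$, $\|\nabla^3U\|\le\Lambda$ on $\bb R^d$. Let $\|n\|=1$ and $t_2<t_*<t_1$, with $1/\Lambda\le|t_i-t_*|\le\Lambda$. Suppose that $\nu_t$ satisfies ${\rm LS}(\Lambda\e)$ for $t\ge t_2$, and that $(t-t_*)F'(t)\le-(t-t_*)^2/\Lambda$ on $[t_2,t_1]$. Let $\mc V_1=\{n\cdot x>t_1\}$ and $\mc V_2=\{n\cdot x<t_2\}$. Then, as $\e\to0$,
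\[
\capa(\mc V_1,\mc V_2)\;=\;[1+o(1)]\,\mc J/Z_\e\;.
\]
Let $\mc W=\{n\cdot x>t_*\}$. If, in addition, the law of $n\cdot x$ under $\mu_\e(\,\cdot\,|\mc W)$ satisfies ${\rm P}(\Lambda\e)$, then
\[
\bb E_{\mu_\e(\cdot|\mc W)}[H_{\mc V_2}]\;=\;[1+o(1)]\;\mc J^{-1}\int_{\mc W}e^{-U(y)/\e}\,dy\;.
\]
Both errors are uniform in $d$, $U$ and $\bb M$.
\end{theorem}

\begin{remark}
We do not identify the best constant $c_0$, and Theorem \ref{t4} comes without a rate. Theorems \ref{t1}--\ref{t3} ask more than \cite{LMS} in two respects: all critical points of $\mc G$ are non-degenerate, and the sets $\mc V_i$ contain balls of fixed radius. The sets must be larger than in \cite{LMS} because the process typically stays at distance $\sqrt{d\e}$ from the minimum.
\end{remark}

Section \ref{s3} collects facts about the capacity and proves a Poincar\'e inequality. In Section \ref{s4} we derive Theorem \ref{t1} from a local estimate, which is proved in Section \ref{s5}. The remaining results are proved in Sections \ref{s6}--\ref{s8}.

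\section{The capacity and a Poincar\'e inequality}\label{s3}

In the proofs of Theorems \ref{t1}--\ref{t3} we normalize $H=0$. The radius $r$ is chosen first and $c_0$ afterwards. Note that $\e\le c_0$.

\subsection{Properties of the capacity}
Let $\mf m(dx)=e^{-U/\e}dx$, let $\Capa=Z_\e\capa$, and set
\[
\mc E(f,g)\;=\;\e\int\nabla g\cdot\bb M\nabla f\,d\mf m\;,\qquad\mc D(f)=\mc E(f,f)\;.
\]
Thus $\mc E(f,g)=-\int f\,\mc Lg\,d\mf m$ for $g\in C^2_c$. The adjoint process is obtained by transposing $\bb M$, and we mark the objects attached to it with a star.

No Lyapunov condition is needed at infinity. Let $u$ be a bounded solution of $\mc Lu=0$ outside a ball, vanishing on its boundary, and let $\chi_j=\chi(\|x\|/j)$. Testing against $\chi_j^2u$ gives
\[
\int\chi_j^2\,\|\nabla u\|^2d\mf m\;\le\; C\int u^2\,\|\nabla\chi_j\|^2d\mf m\;\longrightarrow\;0\;.
\]
Hence $u=0$, and the process is recurrent. The same cutoffs justify Green's formula for bounded solutions. As in \cite[Section 3]{LMS}, it yields $\Capa=\mc D(h)=\mc D(h^*)$ and, for $f$ of finite energy vanishing on $\mc V_2$,
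\begin{equation}\label{green}
\mc E(f,h)=\Capa\int f\,d\varpi\;,\qquad\mc E(h^*,f)=\Capa\int f\,d\varpi^*\;.
\end{equation}
Here $\varpi$, $\varpi^*$ are the probability measures on $\partial\mc V_1$ given by the normalized conormal derivatives of $h$, $h^*$.

We shall use the following facts \cite[Chapter 5]{BGL}. A probability measure proportional to $e^{-V}$ on a convex set, with $\nabla^2V\ge1/K$, satisfies ${\rm LS}(K)$. The inequality ${\rm LS}(K)$ implies ${\rm P}(K)$ and
\begin{equation}\label{herbst}
\int e^{g}\,d\nu\;\le\;\exp\Big\{\int g\,d\nu+\frac K2\Lip(g)^2\Big\}\;.
\end{equation}
If the convex set is $\bb R^k$ and $V$ is minimal at $0$, an integration by parts also gives $\int\|y\|^2d\nu\le Kk$.

\subsection{Geometric estimates}
Let $\mc C$ be the set of critical points in $\mc G$.

\begin{lemma}\label{geo}
The points of $\mc C$ are at mutual distance at least $c$, so that $|\mc C|\le C^d$. On $\{U\le1/(2\Lambda)\}$,
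\begin{equation}\label{loj}
\|\nabla U(x)\|\ge c\,{\rm dist}(x,\mc C)\;,\qquad\|\nabla U(x)\|^2\ge c\,U(x)\;.
\end{equation}
Moreover, for every real $a\le1/(2\Lambda)$,
\begin{equation}\label{vol}
\mf m(U\ge a)\le\e^{d/2}e^{-a/\e+C\sqrt{d/\e}}\;,\qquad
\mf m\big(B_{\sqrt{d\e}}(m_1)\big)\ge\e^{d/2}e^{-U(m_1)/\e-Cd}\;.
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\in\mc C$ we have $\|\nabla U(x)\|\ge\|x-\sigma\|/\Lambda-\Lambda\|x-\sigma\|^2/2$, which gives the separation. If $\|\nabla U(x)\|$ is small, then $y\mapsto y-\nabla^2U(x)^{-1}\nabla U(y)$ is a contraction of the closed ball of center $x$ and radius $2\Lambda\|\nabla U(x)\|$. This ball therefore meets $\mc C$. Since $\mc G\subset B_R(0)$, the first bound in \eqref{loj} follows. The second one follows from $U(x)\le\Lambda\,{\rm dist}(x,\mc C)^2/2$.

The volume of the unit ball lies between $d^{-d/2}$ and $(C/d)^{d/2}$, and it is at least $\int e^{-d\|x\|}dx$. Outside $B_R(0)$ we have $U/\e\ge a/\e+d\|x\|$. Hence $\mf m(U\ge a)\le(C/d)^{d/2}e^{-a/\e}$, and $(C/d\e)^{d/2}\le e^{C\sqrt{d/\e}}$. The last bound holds because $U\le U(m_1)+\Lambda d\e/2$ on the ball.
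\end{proof}

Since $d\le\sqrt{d/\e}\le\sqrt{c_0}/\e$, the factors $e^{Cd}$ and $e^{C\sqrt{d/\e}}$ are absorbed by any factor $e^{-c/\e}$, provided $c_0$ is chosen after $c$. We use this without further comment.

\subsection{The Poincar\'e inequality}
Let $V(\tau,y)$ be defined on $\bb R^k\times\bb R^{d-k}$, with $\|\nabla^2V\|\le C$. Write $e^{-V}d\tau\,dy=e^{-\mc F(\tau)}d\tau\,\nu_\tau(dy)$, and denote by $\av\cdot_\tau$ the mean under $\nu_\tau$. For $\bar f(\tau)=\av f_\tau$,
\begin{equation}\label{der}
\nabla\bar f=\av{\nabla_\tau f}_\tau-\Cov_{\nu_\tau}(f,\nabla_\tau V)\;,\qquad
\nabla\mc F=\av{\nabla_\tau V}_\tau\;.
\end{equation}

\begin{lemma}\label{two}
Suppose that the measures $\nu_\tau$ under consideration satisfy ${\rm P}(C)$. Then
\begin{equation}\label{two1}
\Var_{\nu_\tau}f+\|\nabla\bar f(\tau)\|^2\;\le\;C\,\av{\|\nabla f\|^2}_\tau\;.
\end{equation}
Let $I$ be a ball centered at $0$ or, if $k=1$, a bounded interval with endpoint $0$. If $\tau\cdot\nabla\mc F\le-c\|\tau\|^2$ on $I$, and $f$ vanishes for $\tau\in\partial I\setminus\{0\}$, then
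\[
\int_{\tau\in I}f^2e^{-V}\;\le\;C\int_{\tau\in I}\|\nabla f\|^2e^{-V}\;.
\]
\end{lemma}

\begin{proof}
For a unit vector $\theta$, the function $\theta\cdot\nabla_\tau V$ is $C$-Lipschitz, so its variance is bounded. Thus \eqref{two1} follows from \eqref{der} and the Cauchy--Schwarz inequality. Next, an integration by parts gives
\[
0\le\int_I\|\nabla\bar f+c\,\tau\bar f\|^2e^{-\mc F}
=\int_I\Big\{\|\nabla\bar f\|^2+\big(c^2\|\tau\|^2+c\,\tau\cdot\nabla\mc F-ck\big)\bar f^2\Big\}e^{-\mc F}\;.
\]
Hence $c\int_I\bar f^2e^{-\mc F}\le\int_I\|\nabla\bar f\|^2e^{-\mc F}$, and we conclude by \eqref{two1}.
\end{proof}

\begin{lemma}\label{hardy}
For every bounded $f$ of finite energy which vanishes on $\mc V_1\cup\mc V_2$,
\[
\int f^2\,d\mf m\;\le\;C\,\mc D(f)\;+\;C\int_{U\ge1/(4\Lambda)}f^2\,d\mf m\;.
\]
\end{lemma}

\begin{proof}
Suppose first that $f$ is supported in $\{U\le1/(2\Lambda)\}$, at distance at least $r/2$ from $\mc C$. Expanding $\int\|\nabla f-f\nabla U/2\e\|^2d\mf m\ge0$ and using \eqref{loj}, we get
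\[
\e\int\|\nabla f\|^2d\mf m\;\ge\;\int\Big(\frac{\|\nabla U\|^2}{4\e}-\frac{\Delta U}2\Big)f^2d\mf m
\;\ge\;\frac{cr^2-\Lambda d\e}{\e}\int f^2d\mf m\;\ge\;\int f^2d\mf m\;.
\]

Suppose next that $f$ is supported in $B_r(\sigma)$, with $\sigma\in\mc C\setminus\{m_1,m_2\}$. Let $V(\xi)=U_\sigma(\sigma+\sqrt\e\,\xi)/\e$, and split $\xi=(\tau,y)$ along the negative and positive eigenspaces of $\bb L^\sigma$. The first one is not trivial. By \eqref{loc} and \eqref{der}, $\nabla_y^2V\ge c$ and $\nabla^2\mc F\le-c$. Move the origin of $\tau$ to the maximum point of $\mc F$. Lemma \ref{two}, on a large ball, gives $\int f^2d\mf m\le C\mc D(f)$.

In general, write $1=\chi_0^2+\chi_\infty^2+\sum_{\sigma\in\mc C}\chi_\sigma^2$. Here $\chi_\sigma$ is radial, supported in $B_r(\sigma)$ and equal to $1$ on $B_{r/2}(\sigma)$, while $\chi_\infty$ is a function of $U$ which goes from $0$ to $1$ between the levels $1/(4\Lambda)$ and $1/(2\Lambda)$. These functions have disjoint supports, so we may arrange that $\sum_j\|\nabla\chi_j\|^2\le C$. Then
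\[
\sum_j\mc D(\chi_jf)\;\le\;\mc D(f)+C\e\int f^2d\mf m\;.
\]
Since $\chi_{m_i}f=0$, the two cases above give the result, after the last term is absorbed.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

\noindent{\bf Coordinates at a saddle point.}
Fix $\sigma\in\mf S$, take it as the origin, and drop it from $\bb L^\sigma$, $\mu^\sigma$. Since $\bb L\bb M$ and its inverse are bounded, $\mu$ and $\|v\|$ lie between $c$ and $C$. We have $\mathbf e=\bb Mv/\mu=-\bb L^{-1}v$. Therefore $\mathbf e\cdot\bb L\mathbf e=-1$, the vector $\mathbf e$ is $\bb L$-orthogonal to $v^\perp$, and $\bb L$ is positive definite on $v^\perp$. Choose $\bb T\colon\bb R^{d-1}\to v^\perp$ such that
\begin{equation}\label{coord}
x\cdot\bb Lx\;=\;-t^2+\|y\|^2\qquad\text{for }x=t\,\mathbf e+\bb Ty\;.
\end{equation}
Here $t=v\cdot x$. The splitting $\bb R\mathbf e\oplus v^\perp$ has bounded projections, and $\bb L^{\pm1}$ are bounded. Hence this change of variables and its inverse have norms at most $C$.

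Denote by $\mf m_\sigma$, $\mc L_\sigma$, $\mc D_\sigma$ the objects associated with the potential $U_\sigma$. The proof of the following estimate is postponed to Section \ref{s5}.

\begin{proposition}\label{local}
We have $|t_\sigma|\le C\sqrt{d\e}$ and $\mc J_\sigma=\e^{d/2}e^{O(d)}$. There exists $p_\sigma\in C^2(\bb R^d;[0,1])$, with $\|\nabla p_\sigma\|\le C/\sqrt\e$, such that
\begin{gather}
\mc D_\sigma(p_\sigma)=\big[1+O(\sqrt\e)\big]\mc J_\sigma\;,\qquad
\int(\mc L_\sigma p_\sigma)^2\,d\mf m_\sigma\le C\e\,\mc J_\sigma\;,\label{l1}\\
\int_{\|x\|\ge r^2}\Big\{(p_\sigma-\one_{t>t_\sigma})^2+\e\|\nabla p_\sigma\|^2\Big\}\,d\mf m_\sigma\le e^{-c/\e}\mc J_\sigma\;.\label{l2}
\end{gather}
\end{proposition}

\noindent{\bf Separation of the valleys.}
Let $a=r^3$. From a point of $\{U<2a\}$, follow the flow of $-\nabla U$ down to $\{U\le0\}$, possibly in infinite time. By \eqref{loj}, the part of the path below a level $s>0$ has length at most $C\sqrt s$. The endpoint is therefore a continuous function of the starting point, and lies within $Cr^{3/2}$ of it. Let $\iota(x)=1$ if the endpoint belongs to $\overline{\mc W}_1$, and $\iota(x)=0$ otherwise. Then $\iota$ is locally constant outside the balls $B_{r/2}(\sigma)$, $\sigma\in\mf S$.

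Near $\sigma$, the function $U$ is strongly convex in $y$, it is negative on the axis $\{y=0,\,t\neq0\}$, and it is positive on $\{t=0,\,y\neq0\}$. So the two halves $\{U\le0,\ \pm t>0\}$ are locally connected sets which avoid $\mf S$, and they belong to different $\overline{\mc W}_i$. Choose the sign of $v$ so that $t>0$ corresponds to $\mc W_1$; this does not affect $\mc J_\sigma$. If $r/2\le\|x\|\le r$ and $U(x)<2a$, then $\|y\|^2\le t^2+Cr^3$, and hence $|t|\ge cr$. It follows that
\begin{equation}\label{match}
\iota=\one_{t>t_\sigma}\qquad\text{on }\{U<2a\}\cap B_r(\sigma)\setminus B_{r/2}(\sigma)\;.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\mc J=\sum_\sigma\mc J_\sigma$. Take smooth radial cutoffs $\chi_\sigma$, supported in $B_r(\sigma)$ and equal to $1$ on $B_{2r/3}(\sigma)$. Take a smooth function $\chi_0$ of $U$, equal to $1$ on $\{U\le a\}$ and supported in $\{U<2a\}$. Set
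\[
f\;=\;\chi_0\,\Big\{\sum_{\sigma\in\mf S}\chi_\sigma\,p_\sigma+\Big(1-\sum_{\sigma\in\mf S}\chi_\sigma\Big)\,\iota\Big\}\;.
\]
This function belongs to $C^2_c$. It equals $1$ on $\mc V_1$, $0$ on $\mc V_2$, and $p_\sigma$ on $B_{r^2}(\sigma)$.

Since $d\e\le1$, the gradients of the cutoffs and their images under $\mc L$ are bounded by $C$. Let $w_\sigma$ be the integrand in \eqref{l2}, multiplied by the indicator of $B_r(\sigma)\setminus B_{r^2}(\sigma)$. By \eqref{match},
\[
(\mc Lf)^2\;\le\;C\sum_\sigma\big\{\one_{B_r(\sigma)}(\mc L_\sigma p_\sigma)^2+w_\sigma\big\}+C\,\one_{U\ge a}\;.
\]
Likewise, $\e\|\nabla f\|^2\le C\sum_\sigma w_\sigma+C\one_{U\ge a}$ outside the balls $B_{r^2}(\sigma)$. By \eqref{vol}, $\mf m(U\ge a)\le e^{-c/\e}\mc J$. Proposition \ref{local} therefore gives
\[
\mc D(f)=\big[1+O(\sqrt\e)\big]\mc J\;,\qquad\|\mc Lf\|_2^2\le C\e\,\mc J\;,
\]
where $\|\cdot\|_2$ is the norm of $L^2(\mf m)$.

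The function $u=h-f$ is bounded by $1$ and vanishes on $\mc V_1\cup\mc V_2$. By \eqref{green}, $\mc E(u,h)=0$, so that
\[
\mc D(u)\;=\;-\mc E(u,f)\;=\;\int u\,\mc Lf\,d\mf m\;\le\;C\sqrt{\e\mc J}\;\|u\|_2\;.
\]
By Lemma \ref{hardy}, $\|u\|_2^2\le C\mc D(u)+\e\mc J$. Hence $\mc D(u)\le C\e\mc J$. Since $\Capa=\mc D(f+u)$, the theorem follows from the triangle inequality for $\mc D^{1/2}$.
\end{proof}

\section{The reaction coordinate}\label{s5}

We treat together the potentials $U_\sigma$ and those of Theorem \ref{t4}. Write
\[
x=(t_*+\sqrt\e\,\tau)\,\mathbf e+\sqrt\e\;\bb Ty\;,
\]
where $\bb T$ is as in \eqref{coord} in the first case, and is an isometry onto $n^\perp$ in the second. Define $V$ by $e^{-V}d\tau\,dy=e^{-U/\e}dx$. We use the notation of \eqref{der}, with $\av\cdot=\av\cdot_0$.

In these variables $\mc Lf=-\bb M\nabla V\cdot\nabla f+\tr(\bb M\nabla^2f)$. The new matrix, still denoted by $\bb M$, satisfies \eqref{M} with another constant. By the choice of $\mathbf e$, it has the block form
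\[
\bb M=\begin{pmatrix}m&\beta^\dagger\\0&\bb N\end{pmatrix}\;.
\]
We have $\|\nabla^2V\|\le C$ and $\|\nabla^3V\|\le C\sqrt\e$, and the measures $\nu_\tau$ satisfy ${\rm LS}(C)$. Moreover,
\[
\mc F'(0)=0\;,\qquad \mc F''(0)=-\varkappa\in[-C,-c]\;,\qquad \mc J=\frac{z\,e^{-\mc F(0)}}{\sqrt{2\pi\varkappa}}\;.
\]
For the potentials $U_\sigma$ we have in addition, by \eqref{loc} and \eqref{der},
\begin{equation}\tag{Q}\label{Q}
m=\mu\;,\qquad\nabla^2V={\rm diag}(-1,\bb I)+O(r)\;,\qquad\mc F''=-1+O(r)\;.
\end{equation}
By \eqref{der} and \eqref{herbst}, every Lipschitz function $g(y)$ satisfies
\begin{equation}\label{conc}
\|g-\av g\|_{L^q(\nu_\tau)}\;\le\;C_q\,(1+|\tau|)\,\Lip(g)\;,\qquad1\le q<\infty\;.
\end{equation}

\smallskip\noindent{\bf A. The equation for the exponent.}
The constrained process has drift $-\bb N\nabla_yV(0,\cdot)$ and additive noise. Let $\mc A$ be its generator and $P_s$ its semigroup. Then
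\[
\av{g\,\mc Af}=-\av{\nabla f\cdot\bb N\nabla g}\;.
\]
In particular, $P_s$ contracts centered functions of $L^2(\nu_0)$ by the factor $e^{-cs}$. The functions
\[
G=\partial_\tau V(0,\cdot)\;,\qquad b=m\,G+\beta\cdot\nabla_yV(0,\cdot)
\]
are centered and $C$-Lipschitz. We have $\zeta(s)=\av{G\,P_sb}$ and $\varkappa=\av{G^2}-\av{\partial_\tau^2V}$.

\begin{lemma}\label{root}
Equation \eqref{GH} has exactly one positive root, and it lies in $[c,C]$.
\end{lemma}

\begin{proof}
For $z>0$, let $\psi_z=-\int_0^\infty e^{-zs}P_sb\,ds$ and $\phi_z=\tau+\psi_z(y)$. Put $k(z)=1-\av{G\psi_z}$, so that \eqref{GH} reads $z\,k(z)=m\varkappa$. The function $k$ is continuous and bounded by $C$. Since $\mc A\psi_z=z\psi_z+b$, an integration by parts gives, for $g=g(y)$ in $H^1(\nu_0)$,
\begin{equation}\label{ibp}
\av{\nabla\phi_z\cdot\bb M\nabla g}=\av{g\,(\beta\cdot\nabla_yV-\mc A\psi_z)}=-\av{g\,(mG+z\psi_z)}\;.
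\end{equation}
As $\nabla\phi_z\cdot\bb M\nabla\tau=m$, it follows that
\begin{equation}\label{gram}
\av{\nabla\phi_z\cdot\bb M\nabla\phi_w}\;=\;m\,k(w)-z\,\av{\psi_z\psi_w}\;.
\end{equation}
With $w=z$ this gives $k(z)\ge c$. Hence a root exists, and all roots lie in $[c,C]$.

Suppose that $z_1\neq z_2$ are roots. Then $k(z_1)\ne k(z_2)$, so $\nabla\phi_{z_1}$ and $\nabla\phi_{z_2}$ are linearly independent. The $2\times2$ matrix \eqref{gram} thus has a positive-definite symmetric part, and hence a positive determinant. On the other hand, its entries are $z_i\Gamma_{ij}$, where
\[
\Gamma_{ij}=\frac{m^2\varkappa}{z_iz_j}-\av{\psi_{z_i}\psi_{z_j}}\;.
\]
So $\Gamma$ is symmetric, with positive diagonal and positive determinant, that is, positive definite. This is impossible for a matrix of rank one minus a Gram matrix.
\end{proof}

From now on $z$ denotes the root.

\smallskip\noindent{\bf B. Gaussian fluctuations.}
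Call $g\in C^2(\bb R^{d-1})$ \emph{$K$-regular} if $\|\nabla g\|\le K$ and $\|\nabla^2g\|\le K\sqrt\e$. The functions $G$ and $b$ are $C$-regular.

\begin{lemma}\label{clt}
Let $g$ be $K$-regular. Then $P_sg$ is $CKe^{Cs}$-regular, and it is $CKe^{-cs}$-regular under \eqref{Q}. If $\av g=0$, then for all $\theta\in\bb R$ and $T>0$,
\[
\big|\av{e^{i\theta g}}-e^{-\theta^2\av{g^2}/2}\big|\;\le\;C_K\,(1+\theta^2)\,\big(e^{-cT}+e^{CT}\sqrt\e\big)\;.
\]
Under \eqref{Q}, the last factor can be replaced by $\sqrt\e$.
\end{lemma}

\begin{proof}
The first two derivatives $Y'$, $Y''$ of the constrained flow with respect to the initial point solve
\[
\part\,Y'=-\bb N\nabla_y^2V\,Y'\;,\qquad
\partial_sY''=-\bb N\nabla^2_yV\,Y''-\bb N\nabla^3_yV[Y',Y']\;,
\]
where both left-hand sides are derivatives in $s$. The propagator of the first equation has norm at most $e^{Cs}$. Under \eqref{Q} its norm is at most $e^{-cs}$, because $\xi\cdot\bb N\nabla_y^2V\xi\ge(c-Cr)\|\xi\|^2$. By Duhamel's formula, $\|Y''\|$ is at most $C\sqrt\e\,e^{Cs}$, respectively $C\sqrt\e\,e^{-cs}$. The first assertion follows by differentiating $P_sg=\bb E[g(Y_s)]$.

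Let $\Psi=\int_0^TP_sg\,ds$ and $\Gamma=\nabla\Psi\cdot\bb N\nabla g$. Then $\Lip(\Gamma)\le C_Ke^{CT}\sqrt\e$, and $\Lip(\Gamma)\le C_K\sqrt\e$ under \eqref{Q}. Since $g=P_Tg-\mc A\Psi$, every smooth Lipschitz $u$ satisfies
\[
\av{g\,u(g)}=\av{\Gamma\,u'(g)}+\av{u(g)\,P_Tg}\;.
\]
The choice $u(x)=x$ gives $\av\Gamma=\av{g^2}+O_K(e^{-cT})$. The choice $u(x)=e^{i\theta x}$ and the Poincar\'e inequality show that $\varphi(\theta)=\av{e^{i\theta g}}$ satisfies
\[
\big|\varphi'(\theta)+\theta\av{g^2}\varphi(\theta)\big|\;\le\;C_K(1+|\theta|)\big(e^{-cT}+\Lip(\Gamma)\big)\;.
\]
Integrate in $\theta$ and, under \eqref{Q}, let $T\to\infty$.
\end{proof}

\noindent{\bf C. An approximate equilibrium potential.}
Let $T\ge1$. The value $T=\infty$ is allowed under \eqref{Q}. Define
\[
\psi=-\int_0^Te^{-zs}P_sb\,ds\;,\qquad\phi=\tau+\psi(y)\;,\qquad\varrho=e^{-zT}P_Tb\;.
\]
Then $\mc A\psi=z\psi+b-\varrho$ and $\av{\psi^2}\le C$. The function $\psi$ is centered and $C_T$-regular, with $C_\infty=C$ under \eqref{Q}. Consequently,
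\[
q_1=-\nabla\phi\cdot\bb M\,\nabla\partial_\tau V(0,\cdot)\;,\qquad q_2=\nabla\phi\cdot\bb M\nabla\phi
\]
are functions of $y$ with Lipschitz constants at most $C_T\sqrt\e$. Set
\[
k=1-\av{G\psi}\;,\qquad\varsigma^2=\av{q_2}/z\;,\qquad p=\Phi(\phi/\varsigma)\;,
\]
where $\Phi$ is the standard Gaussian distribution function.

Identity \eqref{ibp} holds for $\phi$, with the additional term $\av{g\varrho}$. Apply it to $g=G$ and to $g=\psi$. Up to errors $O(e^{-cT})$, we obtain
\begin{equation}\label{ids}
zk=m\varkappa\;,\qquad\av{q_1}=m\varkappa+z\av{G\psi}=z\;,\qquad
\varsigma^2+\av{\psi^2}=\frac{mk}z=\frac{m^2\varkappa}{z^2}=\frac{k^2}\varkappa\;.
\end{equation}
As $q_2\ge c$, it follows that $c\le\varsigma\le C$.

On $\{\tau=0\}$ we have $\mc L\phi=\mc A\psi-b=z\psi-\varrho$ and $\partial_\tau\mc L\phi=q_1$. Everywhere, $|\partial_\tau^2\mc L\phi|\le C_T\sqrt\e$. Therefore
\begin{equation}\label{res}
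\begin{gathered}
\mc Lp\;=\;\varsigma^{-1}\,\Phi'(\phi/\varsigma)\,\mc R\;,\\
\mc R=\mc L\phi-\frac{\phi\,q_2}{\varsigma^2}
=\tau\,(q_1-z)-\frac{\phi}{\varsigma^2}\,\big(q_2-\av{q_2}\big)-\varrho+O(C_T\sqrt\e\,\tau^2)\;.
\end{gathered}
\end{equation}

The vector field $e^{-V}\bb M^\dagger\nabla p$ has divergence $e^{-V}\mc Lp$. Its flux across $\{\tau=0\}$ is
\[
j\;=\;m\,e^{-\mc F(0)}\av{\varsigma^{-1}\Phi'(\psi/\varsigma)}
\;=\;\frac{m\,e^{-\mc F(0)}}{2\pi}\int_{\bb R}e^{-\varsigma^2\theta^2/2}\,\av{e^{i\theta\psi}}\,d\theta\;.
\]
If $\psi$ were Gaussian, this would equal $me^{-\mc F(0)}[2\pi(\varsigma^2+\av{\psi^2})]^{-1/2}$. Hence, by Lemma \ref{clt} and \eqref{ids},
\begin{equation}\label{j}
\frac j{\mc J}\;=\;\begin{cases}1+O(\sqrt\e)&\text{under \eqref{Q}, with }T=\infty\,,\\
1+O(e^{-cT})+o(1)&\text{as $\e\to0$, with $T$ fixed}\,.\end{cases}
\end{equation}

Finally, let $\Omega=e^{-\phi^2/\varsigma^2}+(p-\one_{\tau>0})^2$. Since $1-\Phi(x)\le e^{-x^2/2}$ for $x\ge0$,
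\begin{equation}\label{om}
\Omega\;\le\;2\exp\{\lambda^2\varsigma^2/4-\lambda\phi\}\qquad\text{whenever }\lambda\tau>0\;.
\end{equation}

\smallskip\noindent{\bf D. Proof of Proposition \ref{local}.}
We are in case \eqref{Q}. Take $T=\infty$ and $p_\sigma=p$.

The saddle point has coordinates $(\tau_0,0)$, where $\tau_0=-t_\sigma/\sqrt\e$. The function $V(\tau_0,\cdot)$ is minimal at $0$, so $\av{\|y\|^2}_{\tau_0}\le2d$. As $|\partial_\tau V(\tau_0,y)|\le C\|y\|$, we get $|\mc F'(\tau_0)|\le C\sqrt d$. By \eqref{Q} and \eqref{der},
\begin{equation}\label{where}
\begin{gathered}
|\tau_0|\le C\sqrt d\;,\qquad\av{\|y\|}_\tau\le C(\sqrt d+|\tau|)\;,\\
0\le\mc F(0)-\mc F(\tau_0)\le C\mc F'(\tau_0)^2\;.
\end{gathered}
\end{equation}
Comparison with Gaussian integrals gives $e^{-\mc F(\tau_0)}=\e^{d/2}e^{O(d)}$. This proves the first two assertions. The bound on $\nabla p_\sigma$ holds because $\psi$ is $C$-regular.

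We next show that $\Omega$ compensates the growth of $e^{-\mc F}$. Since $\av{G^2}\le Cr^2$, equation \eqref{GH} gives $z=\mu+O(r)$. Furthermore, $\nabla b=\beta+O(r)$ and $Y'_s=e^{-s\bb N}+O(rse^{-cs})$. Hence
\[
\nabla\psi=\mathbf a+O(r)\;,\qquad\mathbf a=-(\mu+\bb N^\dagger)^{-1}\beta\;.
\]
A direct computation gives $(1,\mathbf a)\cdot\bb M(1,\mathbf a)=\mu\,(1-\|\mathbf a\|^2)$. Thus $\|\mathbf a\|^2\le1-c$, with $c$ independent of $r$, and $\varsigma^2=1-\|\mathbf a\|^2+O(r)$.

By \eqref{der}, $\av\phi_\tau=\tau\,[1+O(r)]$. By \eqref{herbst},
\[
\av{e^{-\lambda\phi}}_\tau\le\exp\big\{-\lambda\av\phi_\tau+\lambda^2\,[\|\mathbf a\|^2+O(r)]/2\big\}\;.
\]
Optimizing \eqref{om} in $\lambda$, we find
\[
\av\Omega_\tau\;\le\;2\exp\Big\{-\tau^2\Big(\frac1{1+\|\mathbf a\|^2}-Cr\Big)\Big\}\;.
\]
On the other hand, $e^{-\mc F(\tau)}\le C\mc J\,e^{(1/2+Cr)\tau^2}$. For $r$ small and $q=q(\Lambda)$ large, H\"older's inequality and $\Omega\le2$ therefore give, for every $g\ge0$,
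\begin{equation}\label{key}
e^{-\mc F(\tau)}\,\av{\Omega\,g}_\tau\;\le\;C\,\mc J\,e^{-c\tau^2}\,\|g\|_{L^q(\nu_\tau)}\;.
\end{equation}

By \eqref{conc}, \eqref{ids} and \eqref{res}, $\|\mc R\|_{L^{2q}(\nu_\tau)}\le C\sqrt\e\,(1+\tau^2)$. The choice $g=\mc R^2$ in \eqref{key} proves the second estimate in \eqref{l1}.

For the first one, integrate by parts on each of the half-spaces $\{\pm\tau>0\}$. There is no contribution from infinity, by \eqref{key}, and we obtain
\[
\mc D_\sigma(p)\;=\;j-\int(p-\one_{\tau>0})\,\mc Lp\;e^{-V}\;.
\]
By \eqref{key} with $g=1$ and the Cauchy--Schwarz inequality, the last integral is $O(\sqrt\e\,\mc J)$. It remains to use \eqref{j}.

The integrand in \eqref{l2} is at most $C\Omega$. Apply \eqref{key} with $g=\one\{\|x\|\ge r^2\}$. The range $|\tau|>cr^2/\sqrt\e$ contributes at most $e^{-c/\e}\mc J$. For the other values of $\tau$, \eqref{where} and \eqref{herbst} give $\av g_\tau\le e^{-c/\e}$. This proves \eqref{l2}. \qed

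\section{Proof of Theorem \ref{t2}}\label{s6}

The Harnack inequality used in \cite{BEGK,LMS} depends on the dimension. We replace it by a duality argument and by the following estimate. In this section $B_\rho=B_\rho(m_1)$.

\begin{lemma}\label{mean}
Let $\sqrt{d\e}\le\rho\le c$ and $u\in C^2(\overline B_{2\rho})$. Then
\[
\sup_{B_\rho}|u|\;\le\;e^{C\rho^2/\e}\,\frac1{\mf m(B_{2\rho})}\int_{B_{2\rho}}|u|\,d\mf m\;+\;\sup_{B_{2\rho}}|\mc Lu|\;,
\]
with $C$ independent of $\rho$. The same holds for $\mc L^*$.
\end{lemma}

\begin{proof}
For $s\le1$, the process killed on leaving $B_{2\rho}$ has a transition density bounded by $(C/\e s)^{d/2}$. To see this, recall Nash's inequality \cite{Na},
\[
\|f\|_2^{2+4/d}\le(C/d)\,\|\nabla f\|_2^2\,\|f\|_1^{4/d}\;,
\]
for the Lebesgue measure. The factor $1/d$ comes from the volume of the unit ball in the Fourier proof. The divergence of the drift is $O(d)$. Take a solution of the forward or backward equation with initial $L^1$ norm $1$, and multiply it by $e^{-Cds}$. Its $L^1$ norm stays below $1$, and its squared $L^2$ norm $w$ satisfies $w'\le-c\,\e d\,w^{1+2/d}$. Thus $w\le(C/\e s)^{d/2}$, and the bound follows by duality.

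Let $\rho_j=(2-2^{-j})\rho$ and $s_j=4^{-j}s_0$, with $s_0$ a small constant. The drift is $O(\rho)$ on $B_{2\rho}$, so it moves the process by less than $(\rho_{j+1}-\rho_j)/2$ in time $s_j$. We have $\bb E\,e^{\|W_s\|^2/4s}=2^{d/2}$. By Doob's inequality, the process started in $B_{\rho_j}$ leaves $B_{\rho_{j+1}}$ before time $s_j$ with probability at most
\[
2^{d/2}e^{-c\rho^2/(\e s_0)}\le2^{-d-1}\;.
\]
Let $A_j=\sup_{B_{\rho_j}}|u|$. Dynkin's formula gives
\[
A_j\;\le\;2^{jd}\,(C/\e)^{d/2}\int_{B_{2\rho}}|u|\,dx\;+\;2^{-d-1}A_{j+1}\;+\;s_j\sup_{B_{2\rho}}|\mc Lu|\;.
\]
By iteration, $A_0\le2(C/\e)^{d/2}\int_{B_{2\rho}}|u|\,dx+2s_0\sup|\mc Lu|$. The Lebesgue density of $\mf m/\mf m(B_{2\rho})$ is at least $(C\e)^{-d/2}e^{-C\rho^2/\e}$ on $B_{2\rho}$. Since $d\le\rho^2/\e$, the lemma follows.
\end{proof}

Fix $\rho=\rho(\Lambda)$ so small that $U$ is strongly convex on $B_{4\rho}\subset\mc V_1$, and that the exponential factor in Lemma \ref{mean}, for the radii $\rho$ and $2\rho$, is at most $e^{1/(16\Lambda\e)}$. Let $\mc N=B_{2\rho}$.

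The pairs $(\mc N,\mc V_2)$ and $(\mc V_1,\mc V_2)$ are both admissible for a larger value of $\Lambda$. By Theorem \ref{t1}, after $c_0$ is decreased, their capacities agree up to a factor $1+O(\sqrt\e)$. For the rest of this section, $h$, $h^*$ and $\Capa$ refer to $(\mc N,\mc V_2)$. By Lemma \ref{geo} and Proposition \ref{local}, $\Capa=\e^{d/2}e^{O(d)}$. As $U(m_1)<-1/\Lambda$, \eqref{vol} gives
\[
\theta_0\;:=\;\mf m(\mc N)/\Capa\;\ge\;e^{1/(2\Lambda\e)}\;.
\]

\begin{lemma}\label{mass}
Both $\mf m(\mc W_1)$ and $\int h^*d\mf m$ are equal to $[1+O(e^{-c/\e})]\,\mf m(\mc N)$.
\end{lemma}

\begin{proof}
The set $\mc W_1\cap\{U<U(m_1)+c\rho^2\}$ is connected, by (P2), and does not meet $\partial\mc N$. It is therefore contained in $\mc N$. Let $\mc U=\{U\ge-1/(2\Lambda)\}$. By \eqref{vol},
\[
\mf m(\mc W_1\setminus\mc N)+\mf m(\mc U)\le e^{-c/\e}\,\mf m(\mc N)\;.
\]

It remains to bound the integral of $h^*$ over $\mc W_2\setminus\mc U$. For $0<s<1$, \eqref{green} gives $\mc D(h^*\wedge s)=\mc E(h^*,h^*\wedge s)=s\Capa$. Multiply $h^*\wedge s$ by a cutoff with bounded gradient, supported in $\mc W_2$ and equal to $1$ on $\mc W_2\setminus\mc U$. Lemma \ref{hardy} yields
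\[
\mf m\big(\{h^*>s\}\cap\mc W_2\setminus\mc U\big)\;\le\;C\,\Capa/s+C\,\mf m(\mc U)\;.
\]
Integrate over $s\in(s_1,1)$, where $s_1=\Capa/\mf m(\bb R^d)\ge e^{-C/\e}$. The values $s\le s_1$ contribute at most $\Capa$. The integral of $h^*$ is thus at most $C\Capa/\e+C\mf m(\mc U)$, which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $w(x)=\bb E_x[H_{\mc V_2}]$ and $\theta=\int h^*d\mf m/\Capa$. For $\varphi\in C_c^\infty(\mc N)$ with $0\le\varphi\le1$, set
\[
g(x)=\bb E^*_x\Big[\int_0^{H_{\mc V_2}}\varphi(X_s)\,ds\Big]\;.
\]
Then $\mc L^*g=-\varphi$ outside $\overline{\mc V}_2$, and $\int\varphi\,w\,d\mf m=\int g\,d\mf m$ by duality. The function $g$ attains its maximum $A$ on $\overline{\mc N}$. Moreover, $\mc E(g,f)=\int\varphi f\,d\mf m$ for $f$ vanishing on $\mc V_2$. Taking $f=g$, and then $f=h$ together with \eqref{green}, we get
\[
\mc D(g)\le A\,\mf m(\mc N)\;,\qquad\int g\,d\varpi=\frac{\int\varphi\,d\mf m}{\Capa}\le\theta_0\;.
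\]

The measure $\mf m$, conditioned on $B_{4\rho}$, satisfies ${\rm P}(C\e)$. The variance of $g$ under this measure is thus at most $CA$. By Lemma \ref{mean}, the oscillation of $g$ on $\mc N$ is at most $C\theta_0^{1/8}\sqrt A+2$. Since $A$ exceeds $\theta_0$ by at most this oscillation, we have $A\le2\theta_0$, and the oscillation is at most $\theta_0^{3/4}$. By the strong Markov property,
\[
\Big|\,g-h^*\,\frac{\int\varphi\,d\mf m}{\Capa}\,\Big|\;\le\;\theta_0^{3/4}\,h^*\qquad\text{on }\bb R^d\;.
\]
Integrating, and using Lemma \ref{mass}, we obtain
\[
\Big|\int\varphi\,(w-\theta)\,d\mf m\Big|\le2\,\theta_0^{3/4}\,\mf m(\mc N)\;.
\]
As $\varphi$ is arbitrary, the mean of $|w-\theta|$ on $\mc N$ is at most $4\theta_0^{3/4}$. In particular, $w$ is integrable on $\mc N$ and solves $\mc Lw=-1$ there. A second application of Lemma \ref{mean} gives $|w-\theta|\le4\theta_0^{7/8}+1$ on $B_\rho$. We conclude by Lemma \ref{mass} and Theorem \ref{t1}.
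\end{proof}

\section{The range of the classical formula}\label{s7}

\begin{proof}[Proof of Theorem \ref{t3}]
We use the variables of Section \ref{s5}, and write $\xi=(\tau-\tau_0,y)$. Let $\mc P$ be the difference between $V$ and its Taylor polynomial of order two at the saddle point. Then $\|\nabla^j\mc P\|\le C\sqrt\e\,\|\xi\|^{3-j}$ for $j\le3$.

(a) By \eqref{where} and \eqref{conc}, $\av{\|\xi\|^2}\le Cd$. Hence
\[
\av{\partial_\tau^2V}=-1+O(\sqrt{d\e})\;,\qquad \av{G^2}\le C\av{\|\nabla G\|^2}\le Cd\e\;.
\]
So $\varkappa$ and $k$ equal $1+O(\sqrt{d\e})$, and $z/\sqrt\varkappa=\mu\,[1+O(\sqrt{d\e})]$ by \eqref{ids}.

(b) We have $|\mc F'(\tau_0)|\le C\sqrt\e\,\av{\|y\|^2}_{\tau_0}\le Cd\sqrt\e$. By \eqref{where}, $\mc F(0)=\mc F(\tau_0)+O(d^2\e)$. Let $\gamma$ be the standard Gaussian measure on $\bb R^{d-1}$, and regard $\mc P$ as a function on the hyperplane $\{\tau=\tau_0\}$. Then
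\[
e^{-\mc F(\tau_0)}=\frac{\e^{d/2}(2\pi)^{(d-1)/2}}{\sqrt{|\det\bb L|}}\int e^{-\mc P}d\gamma\;.
\]
Let $\gamma_s$ be the probability measure proportional to $e^{-s\mc P}\gamma$. Taylor's formula in $s$ gives
\[
\log\int e^{-\mc P}d\gamma\;=\;-\int\mc P\,d\gamma+\int_0^1(1-s)\Var_{\gamma_s}\mc P\,ds\;.
\]
The measures $\gamma_s$ are strongly log-concave, with mode at $0$. Hence
\[
\Var_{\gamma_s}\mc P\le C\e\int\|y\|^4d\gamma_s\le Cd^2\e\;.
\]
The first term is $O(\sqrt{d^3\e})$. If $\nabla^4U$ is bounded, then $|\mc P(y)+\mc P(-y)|\le C\e\|y\|^4$, and this term is $O(d^2\e)$. Since $d^2\e\le\sqrt{d^3\e}$, the estimate of the capacity follows from (a).

By the proof of Lemma \ref{mass} and by \eqref{herbst}, both $\mf m(\mc W_1)$ and $\int e^{-U_{m_1}/\e}dx$ equal $[1+O(e^{-c/\e})]\,\mf m(B_r(m_1))$. The computation above, applied to $U_{m_1}$, shows that
\[
\mf m(\mc W_1)=e^{O(\eta)}\,\frac{(2\pi\e)^{d/2}}{\sqrt{\det\bb L^{m_1}}}\;e^{-U(m_1)/\e}\;.
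\]
Theorem \ref{t2} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Write $x=(t,y)\in\bb R\times\bb R^{d-1}$, and consider
\[
U(x)=\tfrac14(t^2-1)^2+\tfrac12\|y\|^2+\delta\,\chi(4\|x\|)\,P(x)\;.
\]
Each $P$ below satisfies $\|\nabla^jP\|\le C\|x\|^{3-j}$ on $B_1(0)$, for $j\le3$, with an absolute constant. For a small absolute $\delta>0$ the perturbation creates no critical point. The hypotheses then hold with an absolute $\Lambda$, with $H=1/4$ and $\mf S=\{0\}$. The critical values and the Hessians do not depend on $\delta$. We take small balls for the $\mc V_i$, and $\bb M=\bb I$ except in (ii).

(i) Let $P=\|y\|^4$ and $d^2\e\to\alpha$. Consider the measures $\nu_t$ of the unperturbed potential, for $|t|\le C\sqrt{d\e}$. Under these, $\|y\|^2/(d\e)\to1$ in probability, so $P/\e\to\alpha$. The perturbation thus multiplies $e^{-\max F_\sigma/\e}$ by $e^{-\delta\alpha}+o(1)$. By Theorem \ref{t3}(a), the same holds for $\Capa$ and for the inverse of the mean transition time, whereas the classical expressions do not change. If $d^3\e\to\alpha$, take $P=\|y\|^4(\e+\|y\|^2)^{-1/2}$, for which $P/\e\to\sqrt\alpha$.

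(ii) Let $P=t\|y\|^2/2$ and $\bb M_j={\rm diag}(1,j\,\bb I)$, for $j=1,2$. The free energy and the eigenvalue $\mu=1$ do not depend on $j$. For small $\alpha$, the constrained process stays in $B_r(0)$ on bounded time intervals, except with probability $O(e^{-c/\e})$. In this ball it is an Ornstein--Uhlenbeck process with rate $j\kappa$ and variance $\e/\kappa$, where $\kappa=1+\delta t_\sigma$. The kernel is $\e^{-1}$ times the autocovariance of $\delta\|y\|^2/2$, that is,
\[
\zeta(s)=\frac{\alpha\delta^2}{2\kappa^2}\,e^{-2j\kappa s}+o(1)\;.
\]
The roots of \eqref{GH} for $j=1$ and $j=2$ therefore stay apart. By Theorem \ref{t1}, the ratio of the two capacities stays away from $1$, while the formula of Theorem \ref{t3}(a) assigns them the same value.

(iii) Let $d=2$ and $P=t^4(\e+t^2)^{-1/2}$. Here $t_\sigma=0$, $\zeta=0$ and $z=\varkappa=1$, so that $\mc J_\sigma=\e\,e^{-H/\e}$. Let $F$ be the free energy of $U$ along $t$. The Dirichlet principle, restricted to functions of $t$, gives
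\[
\Capa\;\le\;\e\,\Big(\int_{-1/8}^{1/8}e^{F(t)/\e}dt\Big)^{-1}\;\le\;(1-c\,\delta\sqrt\e)\,\mc J_\sigma\;.
\]
In the last step we used that $P(\sqrt\e\,\tau)/\e=\sqrt\e\,\tau^4(1+\tau^2)^{-1/2}$.

(iv) Let $P=0$. Then $\mc J_\sigma=(2\pi\e)^{d/2}e^{-H/\e}/2\pi$. A test function supported in $B_1(m_1)$ gives $\Capa\le(C/d)^{d/2}$. Hence $\Capa/\mc J_\sigma\le(C/d\e)^{d/2}e^{H/\e}$, which vanishes if $d\e$ tends to a large constant.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{s8}

We use the variables of Section \ref{s5}. Without \eqref{Q} the constrained flow need not contract, so we keep $T$ finite and work in a window $|\tau|\le K+2$. We let $\e\to0$ first, then $T\to\infty$, and finally $K\to\infty$. All limits are uniform in $d$, $U$ and $\bb M$, and the constants $c$, $C$ do not depend on $T$ or $K$.

\smallskip\noindent{\bf The test function.}
By Lemma \ref{clt} and \eqref{herbst}, we have $\av{e^g}=e^{\av{g^2}/2}+o(1)$ for centered functions $g$ which are regular with a fixed constant. In the window,
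\[
V(\tau,y)-V(0,y)=\tau\,G+\frac{\tau^2}2\,\partial_\tau^2V(0,y)+o(1)\;,
\]
and $\partial_\tau^2V(0,\cdot)$ is $C\sqrt\e$-Lipschitz. Taking $g=-\lambda\psi-\tau G$, we get, for bounded $\lambda$,
\[
e^{\mc F(0)-\mc F(\tau)}=e^{\varkappa\tau^2/2}+o(1)\;,\qquad
\av{e^{-\lambda\phi}}_\tau=e^{-\lambda k\tau+\lambda^2\av{\psi^2}/2}+o(1)\;.
\]
By \eqref{om},
\[
\av\Omega_\tau\le2\exp\Big\{-\frac{k^2\tau^2}{\varsigma^2+2\av{\psi^2}}\Big\}+o(1)\;.
\]
By \eqref{ids}, $k^2/(\varsigma^2+2\av{\psi^2})\ge\varkappa/2+c$ for large $T$. Hence \eqref{key} holds in the window for small $\e$.

There, the density $d\nu_\tau/d\nu_0$ is bounded by $C_K$ in $L^2(\nu_0)$. Since $P_T$ is a contraction of $L^{4q}(\nu_0)$, we have $\|\varrho\|_{L^{4q}(\nu_0)}\le Ce^{-cT}$. So \eqref{conc}, \eqref{ids} and \eqref{res} give
\[
\|\mc R\|_{L^{2q}(\nu_\tau)}\le C_Ke^{-cT}+o(1)\;.
\]

Define
\[
f=\one_{\tau>0}+\chi(|\tau|-K)\,(p-\one_{\tau>0})\;.
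\]
The terms of $\mc Lf$ which contain derivatives of the cutoff are supported in $\{K\le|\tau|\le K+2\}$. Their squares are bounded by $C\,\Omega\,[1+q_2+(\bb M\nabla V)_1^2]$. For small $\e$, the bracket has $L^q(\nu_\tau)$ norm at most $C(1+\tau^2)$, by \eqref{conc}. Thus \eqref{key} gives
\[
\int(\mc Lf)^2d\mf m\le\big[C_Ke^{-cT}+Ce^{-cK^2}+o(1)\big]\,\mc J\;.
\]
In view of \eqref{j}, we may let $T$ and $K$ diverge slowly enough that
\[
\int(\mc Lf)^2d\mf m=o(\mc J)\;,\qquad j=[1+o(1)]\,\mc J\;.
\]
By the divergence theorem, $-\int_{\mc W}\mc Lf\,d\mf m=j$. Therefore, for $u\in H^1(\mf m)$ and $\bar u\in\bb R$,
\begin{equation}\label{last}
\mc E(u,f)\;=\;\bar u\,j-\int(u-\bar u\,\one_{\mc W})\,\mc Lf\,d\mf m\;.
\end{equation}

\smallskip\noindent{\bf The capacity.}
Since $f-h^*$ vanishes on $\mc V_1\cup\mc V_2$, we have $\mc E(h^*,f)=\mc D(h^*)=\Capa$. Lemma \ref{two}, applied on each side of $\{\tau=0\}$, gives $\int(h^*-\one_{\mc W})^2d\mf m\le C\Capa$. By \eqref{last},
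\[
\Capa=[1+o(1)]\,\mc J+o\big(\sqrt{\mc J\Capa}\big)\;.
\]
This proves the first assertion.

\smallskip\noindent{\bf The transition time.}
By \eqref{two1} and the additional hypothesis, $\mu_\e(\,\cdot\,|\mc W)$ satisfies ${\rm P}(C\e)$. Let $g(x)$ be the mean time spent in $\mc W$ by the adjoint process before it hits $\mc V_2$. It is the solution, given by the Lax--Milgram theorem, of
\[
\mc E(g,u)=\int_{\mc W}u\,d\mf m\qquad\text{for all $u\in H^1(\mf m)$ vanishing on }\mc V_2\;.
\]
By duality, the expectation to be estimated equals $\int g\,d\mf m/\mf m(\mc W)$.

Let $\bar g$ be the mean of $g$ on $\mc W$. The Poincar\'e inequality on $\mc W$, and Lemma \ref{two} on its complement, give
\[
\int(g-\bar g\one_{\mc W})^2d\mf m\le C\,\mc D(g)=C\,\bar g\,\mf m(\mc W)\;.
\]
The hypothesis on $F'$ implies that $\mf m(\mc W)\ge e^{c/\e}\mc J$, and that $\mc E(g,f)=\int_{\mc W}f\,d\mf m=[1+o(1)]\,\mf m(\mc W)$. So \eqref{last} reads
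\[
[1+o(1)]\,\mf m(\mc W)=[1+o(1)]\,\bar g\,\mc J+o\big(\sqrt{\bar g\,\mc J\,\mf m(\mc W)}\big)\;.
\]
Hence $\bar g=[1+o(1)]\,\mf m(\mc W)/\mc J$.

It remains to show that $\int_{\mc W^c}g\,d\mf m$ is negligible. Since $\mc D(g\wedge s)=\mc E(g,g\wedge s)$, Lemma \ref{two} gives
\[
s^2\,\mf m\big(\mc W^c\cap\{g>s\}\big)\le C\,\mf m(\mc W)\,\min(s,\bar g)\;.
\]
As $|F''|\le C$, we also have $\mf m(\mc W^c\cap\{g>0\})\le e^{C/\e}\mc J$. Use this bound for $s<e^{-C/\e}\bar g$, and the previous one for larger $s$. Integrating in $s$, we find
\[
\int_{\mc W^c}g\,d\mf m\le C\,\mf m(\mc W)/\e=o\big(\bar g\,\mf m(\mc W)\big)\;,
\]
which completes the proof. \qed

\end{document}
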